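\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Normal roots and short relations in one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element $w$ of a free group $F$ is a \emph{normal root} of $v$ if $v\in\ncl{w}$. In 1930, Magnus asked for all the normal roots of a given word. We solve this problem for the roots $w$ such that $F/\ncl{w}$ is $2$-free. Up to conjugacy, those of length greater than $|v|^2$ are primitive elements of finitely many computable subgroups of rank two, and there are none unless $v\in[F,F]$.

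For arbitrary roots we reduce the problem to the free group of rank two, where it remains open. In particular, if an element outside the commutator subgroup of some free group has infinitely many conjugacy classes of normal roots, then this already happens in rank two.

Both results come from a spelling theorem that applies to every relator. If $w$ has a non-trivial consequence $v$ shorter than itself, then $w$ lies in a rank-two subgroup whose Stallings graph has at most $|v|/2$ edges, and $v$ follows from relations of length at most $|v|$ that hold in that subgroup.
\end{abstract}

\section{Introduction}

\subsection{Normal roots}

In the paper where he proved the Freiheitssatz, Magnus singled out two problems about the relation $v\in\ncl{w}$ between elements of a free group \cite{magnus30}. Fixing $w$ and asking for all $v$ gives the word problem for one-relator groups, which he solved two years later \cite{magnus32}. Fixing $v$ and asking for all $w$ gives the \emph{normal root problem}.

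Throughout, $F$ is a free group of finite rank at least two with a fixed basis, and $|g|$ is the length of a cyclically reduced conjugate of $g$. Normal closures in $F$ are written $\ncl{\cdot}$, and normal closures in a subgroup $K$ are written $\ncl{\cdot}_K$.

\begin{definition}
Let $1\neq v\in F$. An element $w\in F$ is a \emph{normal root} of $v$ if $v\in\ncl{w}$.
\end{definition}

Magnus' solution of the word problem lists the normal roots of $v$ of any given length. The difficulty is that a root may be far longer than $v$.

\begin{example}\label{eg: commutator}
Let $x,y\in F$ be non-commuting elements and let $w$ be any primitive element of $K=\langle x,y\rangle$. Since $K/\ncl{w}_K\cong\ZZ$, the element $w$ is a normal root of $[x,y]$. So $[x,y]$ has arbitrarily long normal roots.
\end{example}

The problem has been solved for a few families of two-generator words. Magnus found the roots of $[a,b]$, among others \cite{magnus30}, Steinberg those of $a^kb^l$ for primes $k$ and $l$ \cite{steinberg}, and McCool those of $[a^k,b]$ \cite{mccool}. The survey of Linton and Nyberg-Brodda \cite{lnb} gives the history. It records that the general problem is open, as is the following qualitative form of it.

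\begin{question}\label{qu: finiteness}
Can an element of $F\smallsetminus[F,F]$ have infinitely many conjugacy classes of normal roots?
\end{question}

We allow $v$ to be arbitrary, and sort its roots $w$ according to the group $F/\ncl{w}$. A group is \emph{$2$-free} if all of its two-generator subgroups are free. When $F$ has rank at least three, a generic one-relator quotient is $2$-free \cite{ao}. Our first theorem solves Magnus' problem for roots of this kind.

\begin{theorem}[Normal roots with $2$-free quotient]\label{thm: 2-free}
There is an algorithm which, given $1\neq v\in F$, finds finitely many rank-two subgroups $L_1,\dotsc,L_n$ of $F$ with the following properties.
\begin{enumerate}[(i)]
\item Every primitive element of every $L_i$ is a normal root of $v$.
\item If $w$ is a normal root of $v$ and $F/\ncl{w}$ is $2$-free, then either $|w|\leq|v|^2$ or $w$ is conjugate to a primitive element of some $L_i$.
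\item If $v\notin[F,F]$ then $n=0$.
\end{enumerate}
\end{theorem}

Thus Example~\ref{eg: commutator} is the only source of infinite families of such roots, and for them the answer to Question~\ref{qu: finiteness} is negative.

\begin{corollary}\label{cor: finite}
An element of $F\smallsetminus[F,F]$ has only finitely many conjugacy classes of normal roots $w$ such that $F/\ncl{w}$ is $2$-free.
\end{corollary}

The roots that are primitive in $F$ correspond to certain free quotients of $F/\ncl{v}$, and can be studied using Razborov's description of the solutions of equations in free groups \cite{razborov}. That method needs a fixed target, whereas in Theorem~\ref{thm: 2-free} the target ranges over infinitely many groups. The quadratic bound has the right order even for primitive roots.

\begin{example}
In $F=\langle a,b,t\rangle$, let $y=t^kbt^{-k}$, $v=a^ky^{k+1}$ and $w=(ay)^ky$. The element $w$ is primitive in the free factor $\langle a,y\rangle$, and has the same image as $v$ in the abelianization of that factor. So $w$ is a normal root of $v$ and $F/\ncl{w}$ is free. Here $v\notin[F,F]$, $|v|=4k+1$ and $|w|=2k^2+2k+1$.
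\end{example}

Our second theorem makes no assumption on the quotient. It says that every long normal root, in any rank, is accounted for by a normal root problem in rank two.

\begin{theorem}[Reduction to rank two]\label{thm: reduction}
There is an algorithm which, given $1\neq v\in F$, finds finitely many rank-two subgroups $K_i\leq F$ and finite subsets $S_i\subseteq K_i$ with the following properties.
\begin{enumerate}[(i)]
\item For each $i$ we have $v\in\ncl{S_i}$, and $|s|\leq|v|$ for all $s\in S_i$.
\item An element $w$ with $|w|>|v|$ is a normal root of $v$ if and only if, for some $i$, it has a conjugate $w'\in K_i$ with $S_i\subseteq\ncl{w'}_{K_i}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor: rank two}
The answer to Question~\ref{qu: finiteness} is the same for $F$ as for the free group of rank two.
\end{corollary}

We do not solve the normal root problem in rank two, and Question~\ref{qu: finiteness} remains open there. When $F$ has rank two, one of the $K_i$ may be $F$ itself, and Theorem~\ref{thm: reduction} then gives no information.

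\subsection{The spelling theorem}

Bounding the length of a normal root from above amounts to bounding the length of a relation from below. Results that constrain the spelling of the relations in a one-relator group begin with the Freiheitssatz \cite{magnus30}. In the next three statements, $v$ and $w$ are cyclically reduced and $1\neq v\in\ncl{w}$.

\begin{thm}[Magnus, 1930]
Every basis element that occurs in $w$ also occurs in $v$.
\end{thm}

Much more is true when the relator is a proper power \cite{newman}.

\begin{thm}[Newman, 1968]
If $w=u^k$ with $k\geq2$, then $v$ has a subword of length greater than $(k-1)|u|$ in common with a cyclic permutation of $w^{\pm1}$.
\end{thm}

So a root that is a proper power has length less than $2|v|$. For other relators, Weinbaum ruled out the most obvious short relations \cite{weinbaum}.

\begin{thm}[Weinbaum, 1972]
The word $v$ is not a proper subword of $w$.
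\end{thm}

Example~\ref{eg: commutator} shows that no lower bound for $|v|$ can tend to infinity with $|w|$. A bound has to take into account the rank-two subgroups that contain $w$.

\begin{definition}
The \emph{size} $\|K\|$ of a non-trivial finitely generated subgroup $K\leq F$ is the number of edges in the Stallings core graph of its conjugacy class. For $1\neq w\in F$, let $m(w)$ be the least size of a rank-two subgroup that contains $w$.
\end{definition}

These subgroups turn out to explain all short relations.

\begin{theorem}[Spelling theorem]\label{thm: spelling}
Suppose that $1\neq v\in\ncl{w}$ and $|v|<|w|$. Let $K$ be any rank-two subgroup of size $m(w)$ that contains $w$. Then $w$ is not a proper power, and:
\begin{enumerate}[(i)]
\item $\|K\|\leq|v|/2$;
\item $v$ is a product of conjugates of elements of $\ncl{w}_K$, each of length at most $|v|$;
\item the natural map $K/\ncl{w}_K\to F/\ncl{w}$ is injective.
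\end{enumerate}
\end{theorem}

In particular, every non-trivial element of $\ncl{w}$ has length at least
\[
\min\{|w|,\,2m(w)\}\,.
\]
The constant $2$ cannot be improved: $w=(ab)^kc$ has $m(w)=3$ for $k\geq1$, and its consequence $[ab,c]$ has length $6$.

Since $K$ does not depend on $v$, the theorem also controls limits in the space of marked groups. Recall that $F/N_i$ \emph{converges} to $F/N$ if, for each $g\in F$ and all sufficiently large $i$, we have $g\in N_i$ exactly when $g\in N$.

\begin{corollary}\label{cor: limits}
Let $w_1,w_2,\dotsc$ be pairwise non-conjugate elements of $F$ such that the groups $F/\ncl{w_i}$ are $2$-free and converge to $F/N$. Then $N=\ncl{[x,y]}$ for some $x,y\in F$.
\end{corollary}

\subsection{Remarks about the proof of Theorem~\ref{thm: spelling}}

The proof has one step inside $K$ and one step outside it. Inside $K$, we need every non-trivial element of $\ncl{w}_K$ to be at least twice as long as the graph of $K$. This comes from the dependence theorem of Louder and Wilton \cite{lw}.

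Outside $K$, we regard a relation as being assembled from pieces that lie in conjugates of $K$, and look for an edge that belongs to only one piece. The scheme is that of graphical small-cancellation theory \cite{ollivier}, but we have no bound on the length of an individual overlap. Instead we bound the total overlap in terms of Euler characteristic, using the fact that any quotient of the graph of $K$ with fewer edges has larger rank.

The passage from quotients to overlaps uses Narayanan's principal lattice of partitions \cite[Chapter 12]{narayanan}. The idea of using these partitions to write an Euler characteristic as an integral over quotient graphs is taken from Shomroni's paper \cite[Theorem 1.5]{shomroni}. In that theorem all vertices have the same weight. We need a version for arbitrary subgraphs of a fibre product, with vertices and edges counted separately, and we prove it in full in \S\ref{ss: partitions} and \S\ref{ss: overlaps}.

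\section{Graphs and their quotients}

\subsection{Labelled graphs}

We use the language of Stallings \cite{stallings}. A \emph{graph} $\Gamma$ has finite sets $V_\Gamma$ and $E_\Gamma$ of vertices and edges, incidence maps $\iota,\tau\colon E_\Gamma\to V_\Gamma$, and a labelling of its edges by basis elements of $F$. We write $E^a_\Gamma$ for the set of edges labelled $a$, and $|\Gamma|$ for the number of edges. Morphisms preserve incidence and labels. A \emph{quotient} of $\Gamma$ is the target of a surjective morphism from $\Gamma$. Paths may cross edges in either direction, and each path is labelled by a word. Homology has rational coefficients.

A graph is \emph{folded} if $\iota$ and $\tau$ are injective on each $E^a_\Gamma$. Every morphism from a folded graph is an immersion, and so is injective on fundamental groups. Immersed loops in a folded graph have cyclically reduced labels. By Stallings folding, every connected graph $\Delta$ has a folded quotient $\Delta'$ with $\chi(\Delta')\geq\chi(\Delta)$.

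A \emph{core graph} is a connected folded graph whose vertices all have valence at least two. A folded quotient of a core graph is a core graph. Each non-trivial finitely generated subgroup $K\leq F$ is conjugate to the fundamental group of a unique core graph $\Gamma_K$, and $\|K\|=|\Gamma_K|$. For $K=\langle u\rangle$ this graph is a cycle of length $|u|$, which we denote by $C_u$.

\begin{lemma}\label{lem: cycle}
Suppose that $u\neq1$ is not a proper power. If $\Delta$ is a quotient of $C_u$ and $\chi(\Delta)\geq0$, then $C_u\to\Delta$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is a surjective immersion, so $\Delta$ is connected and its vertices have valence at least two. As $\chi(\Delta)\geq0$, it is a cycle, and the map is a covering. The degree is one because $u$ is not a proper power.
\end{proof}

The \emph{fibre product} $Y\times\Gamma$ of two folded graphs has vertex set $V_Y\times V_\Gamma$, and its edges labelled $a$ form the set $E^a_Y\times E^a_\Gamma$. It is folded, and a loop in it is the same thing as a pair of loops, in $Y$ and in $\Gamma$, with the same label.

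\subsection{Rigid graphs}

We are interested in graphs whose edges cannot be identified without a definite increase in rank.

\begin{definition}\label{def: rigid}
Let $\ell\geq2$ be an integer. A core graph $\Gamma$ is \emph{$\ell$-rigid} if
\begin{equation}\label{eq: rigid}
2\,(|\Gamma|-|\Delta|)\leq(\ell-1)\,(\chi(\Gamma)-\chi(\Delta))
\end{equation}
for every quotient $\Delta$ of $\Gamma$, folded or not.
\end{definition}

Each relator of length at least two supplies a rigid graph, in one of three ways.

\begin{lemma}\label{lem: rigid}
Suppose that $u\neq1$ is not a proper power.
\begin{enumerate}[(i)]
\item The cycle $C_u$ is $2|u|$-rigid.
\item If $2\leq|u|<2m(u)$ then $C_u$ is $|u|$-rigid.
\item If $K$ is a rank-two subgroup of size $m(u)$ that contains $u$, then $\Gamma_K$ is $2m(u)$-rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be a quotient of $C_u$. If $\chi(\Delta)\geq0$ then both sides of \eqref{eq: rigid} vanish, by Lemma~\ref{lem: cycle}. In every case $2(|u|-|\Delta|)\leq2(|u|-1)$. This proves (i), and it proves (ii) except when $\chi(\Delta)=-1$.

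In that case, fold $\Delta$ to obtain $\Delta'$. The map $C_u\to\Delta'$ is not injective, so $\chi(\Delta')=-1$ by Lemma~\ref{lem: cycle}. Thus $\Delta'$ is the core graph of a rank-two subgroup containing $u$, and $2|\Delta|\geq2|\Delta'|\geq2m(u)\geq|u|+1$. Hence $2(|u|-|\Delta|)\leq|u|-1$, as required.

For (iii), let $\Delta$ be a quotient of $\Gamma_K$. If $\chi(\Delta)\leq-2$ then \eqref{eq: rigid} holds, because its left-hand side is at most $2m(u)-2$. Otherwise, fold $\Delta$ to obtain $\Delta'$. The group $\pi_1\Delta'$ has rank at most two and contains a conjugate of $K$, so it has rank exactly two. Therefore $\chi(\Delta)=-1$ and $|\Delta|\geq|\Delta'|\geq m(u)=|\Gamma_K|$, and both sides of \eqref{eq: rigid} vanish.
\end{proof}

\subsection{The localization theorem}

For the algorithms we need a way of deducing $v$ from other words that can be checked in finite time.

\begin{definition}
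A \emph{dismantling} of a connected graph $Y$ is a sequence of edges $e_1,\dotsc,e_k$ and loops $\gamma_1,\dotsc,\gamma_k$ such that $\gamma_i$ lies in $Y\smallsetminus\{e_1,\dotsc,e_{i-1}\}$ and crosses $e_i$ exactly once, and $Y\smallsetminus\{e_1,\dotsc,e_k\}$ is a tree.
\end{definition}

If a loop $\gamma$ crosses $e$ exactly once, then $Y\smallsetminus e$ is connected, and $\pi_1Y$ is generated by $\pi_1(Y\smallsetminus e)$ together with a based loop freely homotopic to $\gamma$. By induction, the loops of a dismantling normally generate $\pi_1Y$.

\begin{definition}
Let $\Gamma$ be a based core graph, let $K=\pi_1\Gamma\leq F$, and let $1\neq v\in F$. A \emph{$\Gamma$-certificate} for $v$ consists of:
\begin{enumerate}[(i)]
\item a connected folded graph $Y$ with $|Y|\leq|v|^2$, containing a loop labelled by a cyclically reduced conjugate of $v$;
\item a dismantling of $Y$ whose loops $\gamma_i$ have length at most $|v|$;
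\item for each $i$, a loop $\delta_i$ in $\Gamma$ with the same label as $\gamma_i$.
\end{enumerate}
Choose $s_i\in K$ representing the free homotopy class of $\delta_i$. The elements $s_i$ are the \emph{relators} of the certificate.
\end{definition}

\begin{remark}\label{rem: certificates}
The relators of a certificate have length at most $|v|$, and $v$ lies in their normal closure in $F$. For given $\Gamma$ and $v$ there are finitely many certificates up to isomorphism, and they can be listed.
\end{remark}

Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\ZZ$. The next theorem is the general statement behind our results.

\begin{theorem}[Localization theorem]\label{thm: localization}
Let $\Gamma$ be a based $\ell$-rigid graph and let $K=\pi_1\Gamma$. Let $R$ be a normal subgroup of $K$ whose non-trivial elements all have length at least $\ell$, and let $N=\ncl{R}$.
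\begin{enumerate}[(i)]
\item If $K/R$ is locally indicable then $K\cap N=R$.
\item If $K\cap N=R$, then every non-trivial $v\in N$ has length at least $\ell$, and has a $\Gamma$-certificate whose relators lie in $R$.
\end{enumerate}
\end{theorem}

\section{Proof of the localization theorem}

\subsection{Optimal partitions}\label{ss: partitions}

The two lemmas of this subsection are variants of \cite[Lemmas 2.2 and 2.3]{shomroni}, which derive from \cite{narayanan}.

A \emph{hypergraph} on a finite set $V$ is a finite family $(A_i)_{i\in I}$ of subsets of $V$. For $B\subseteq V$, put
\[
f(B)=\sum_{i\in I}\,(\#(A_i\cap B)-1)^+\,,
\]
where $t^+=\max\{t,0\}$. If $B$ is the disjoint union of $B_1,\dotsc,B_k$, then
\begin{equation}\label{eq: merge}
f(B)-\sum_{r=1}^kf(B_r)=\sum_{i\in I}\big(\#\{r\mid A_i\cap B_r\neq\varnothing\}-1\big)^+\,.
\end{equation}
Given $\lambda\geq0$, the \emph{value} of a partition $\PP$ of $V$ is
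\[
\sum_{B\in\PP}f(B)-\lambda\,(\#V-\#\PP)\,,
\]
and a partition of greatest value is called \emph{$\lambda$-optimal}. Merging $k$ blocks $B_1,\dotsc,B_k$ changes the value by the quantity \eqref{eq: merge} minus $\lambda(k-1)$.

\begin{lemma}\label{lem: integral}
For irrational $\lambda>0$, all $\lambda$-optimal partitions have the same number $n(\lambda)$ of blocks. The function $n$ is piecewise constant, and
\[
f(V)=\int_0^\infty(\#V-n(\lambda))\,d\lambda\,.
\]
\end{lemma}

\begin{proof}
Let $\Phi(\lambda)$ be the greatest value of a partition. It is the maximum of finitely many affine functions with integer coefficients, and two such functions that agree at an irrational point are equal. So at an irrational $\lambda$ the optimal partitions all define the same affine function, and $\Phi'(\lambda)=n(\lambda)-\#V$.

By \eqref{eq: merge}, every partition has $\sum_Bf(B)\leq f(V)$. Hence $\Phi(0)=f(V)$, while for $\lambda>f(V)$ the partition into singletons is optimal and $\Phi(\lambda)=0$. The formula follows by integrating $\Phi'$.
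\end{proof}

Optimal partitions are compatible with inclusions of hypergraphs.

\begin{lemma}\label{lem: monotone}
Let $(A'_j)_{j\in J}$ and $(A_i)_{i\in I}$ be hypergraphs on $V'$ and $V$. Suppose that $\alpha\colon V'\to V$ and $\beta\colon J\to I$ are injections with $\alpha(A'_j)\subseteq A_{\beta(j)}$ for all $j$. Let $\lambda>0$ be irrational, and let $\PP'$ and $\PP$ be $\lambda$-optimal partitions of $V'$ and $V$. Then $\alpha$ maps each block of $\PP'$ into a block of $\PP$.
\end{lemma}

\begin{proof}
Let $B'\in\PP'$, and let $B_1,\dotsc,B_k$ be the blocks of $\PP$ that meet $\alpha(B')$. Put $B=\bigcup_rB_r$ and $B'_r=B'\cap\alpha^{-1}(B_r)$, and let $f'$ be the function associated with the hypergraph on $V'$. Then
\[
\lambda(k-1)\leq f'(B')-\sum_rf'(B'_r)\leq f(B)-\sum_rf(B_r)\leq\lambda(k-1)\,.
\]
The first inequality holds because splitting $B'$ does not increase the value of $\PP'$, and the third because merging the $B_r$ does not increase the value of $\PP$. The second follows from \eqref{eq: merge}, since $\beta$ is injective and $A_{\beta(j)}$ meets $B_r$ whenever $A'_j$ meets $B'_r$. So $\lambda(k-1)$ is an integer, and $k=1$.
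\end{proof}

\subsection{Counting overlaps}\label{ss: overlaps}

Let $Y$ and $\Gamma$ be folded graphs, and let $Q$ be a subgraph of $Y\times\Gamma$. An edge of $Q$ is \emph{exposed} if no other edge of $Q$ has the same image in $Y$, and is \emph{hidden} otherwise.

\begin{proposition}[Overlap inequality]\label{prop: overlap}
Suppose that $\Gamma$ is $\ell$-rigid, and let $Y_0$ be the image of $Q$ in $Y$. Then the number of hidden edges of $Q$ is at most
\[
(\ell-1)\,(\chi(Q)-\chi(Y_0))\,.
\]
In particular, $\chi(Q)\geq\chi(Y_0)$.
\end{proposition}

\begin{proof}
For a vertex or edge $y$ of $Y$, let $Q_y$ be the set of vertices or edges $x$ of $\Gamma$ such that $(y,x)$ belongs to $Q$. The family $(Q_y)_{y\in V_Y}$ is a hypergraph on $V_\Gamma$, and its function $f$ satisfies $f(V_\Gamma)=\#V_Q-\#V_{Y_0}$. For each label $a$, the family $(Q_e)_{e\in E^a_Y}$ is a hypergraph on $E^a_\Gamma$, and the corresponding total is $\#E^a_Q-\#E^a_{Y_0}$.

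Let $\lambda>0$ be irrational, and choose a $\lambda$-optimal partition for each of these hypergraphs. Since $\Gamma$ and $Y$ are folded, $\iota$ is injective on both $E^a_\Gamma$ and $E^a_Y$. Since $Q$ is a subgraph, $\iota(Q_e)\subseteq Q_{\iota(e)}$. By Lemma~\ref{lem: monotone}, $\iota$ maps each block of edges into a block of vertices, and the same is true of $\tau$. The blocks are therefore the vertices and edges of a quotient $\Delta_\lambda$ of $\Gamma$.

Lemma~\ref{lem: integral} now gives
\begin{align*}
\#V_Q-\#V_{Y_0}&=\int_0^\infty(\#V_\Gamma-\#V_{\Delta_\lambda})\,d\lambda\,,\\
|Q|-|Y_0|&=\int_0^\infty(|\Gamma|-|\Delta_\lambda|)\,d\lambda\,,
\end{align*}
and, by subtraction,
\[
\chi(Q)-\chi(Y_0)=\int_0^\infty(\chi(\Gamma)-\chi(\Delta_\lambda))\,d\lambda\,.
\]
Integrating \eqref{eq: rigid}, we find that $2(|Q|-|Y_0|)\leq(\ell-1)(\chi(Q)-\chi(Y_0))$. An edge of $Y_0$ with $k\geq2$ preimages accounts for $k$ hidden edges and contributes $2(k-1)\geq k$ to the left-hand side. The result follows.
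\end{proof}

\subsection{Deleting exposed edges}

For the rest of this section, $\Gamma$, $K$, $R$ and $N$ are as in Theorem~\ref{thm: localization}. Let $Y$ be a connected folded graph.

An \emph{$R$-loop} is a loop in $Y\times\Gamma$ whose projection to $\Gamma$ is freely homotopic to an element of $R$. A component of $Y\times\Gamma$ is \emph{deficient} if it contains a loop that is not an $R$-loop. Let $d(Y)$ be the number of deficient components.

\begin{definition}
The graph $Y$ is \emph{spanned} if $b_1(Y)+d(Y)\leq b_1(Y\times\Gamma)$.
\end{definition}

\begin{lemma}\label{lem: existence}
Suppose that $K/R$ is locally indicable, or that $K\cap N=R$. If $1\neq v\in N$, then a cyclically reduced conjugate of $v$ labels a loop in some spanned graph.
\end{lemma}

\begin{proof}
Write $v$ as a product of conjugates of non-trivial elements of $R$. Let $H$ be the subgroup generated by these conjugates, and let $Y=\Gamma_H$. Since $v\in H$, the graph $Y$ contains the required loop.

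Each of the given generators of $H$ is freely homotopic to an immersed loop in $Y$. Its label is a cyclically reduced conjugate of an element of $R$, so this loop is the projection of an $R$-loop. Hence the subspace of $H_1(Y\times\Gamma)$ generated by $R$-loops maps onto $H_1(Y)$. It is enough to show that this subspace has codimension at least $d(Y)$.

If $K\cap N=R$ then $d(Y)=0$, because every loop in $Y$ has its label in $N$. Suppose instead that $K/R$ is locally indicable, and let $C$ be a deficient component. After joining the image of its base point to the base point of $\Gamma$, we obtain a homomorphism $\pi_1C\to K/R$ which kills all $R$-loops and has non-trivial image. That image maps onto $\ZZ$, so the $R$-loops generate a proper subspace of $H_1(C)$.
\end{proof}

Let $Q(Y)\subseteq Y\times\Gamma$ be the union of the deficient components and all the embedded cycles. The components of $Q(Y)$ other than the deficient ones are called \emph{plates}. A plate is a union of embedded cycles, each of which is an immersed $R$-loop. By the hypothesis on $R$, every plate has at least $\ell$ edges. From now on, `exposed' and `hidden' refer to $Q(Y)$.

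\begin{lemma}\label{lem: hidden}
Suppose that $Y$ is spanned and that $Q(Y)$ is non-empty, and let $c$ be the number of plates. Then $c\geq1$, and $Q(Y)$ has at most $(\ell-1)(c-1)$ hidden edges. In particular, some plate has an exposed edge.
\end{lemma}

\begin{proof}
The graph $Q(Y)$ has $c+d(Y)$ components and the same first Betti number as $Y\times\Gamma$. Since $Y$ is spanned, $\chi(Q(Y))\leq c-b_1(Y)$. The image $Y_0$ of $Q(Y)$ is a non-empty subgraph of $Y$, so $\chi(Y_0)\geq1-b_1(Y)$. Therefore
\[
\chi(Q(Y))-\chi(Y_0)\leq c-1\,,
\]
and the first two assertions follow from Proposition~\ref{prop: overlap}. The plates have at least $\ell c$ edges between them, which gives the third.
\end{proof}

\begin{lemma}\label{lem: delete}
Suppose that $Y$ is spanned, and let $e\in E_Y$ be the image of an exposed edge $\tilde e$ of a plate. Then $e$ is crossed exactly once by the projection of an embedded cycle of $Q(Y)$. The graph $Y\smallsetminus e$ is connected and spanned, and $d(Y\smallsetminus e)=d(Y)$.
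\end{lemma}

\begin{proof}
The edge $\tilde e$ lies on an embedded cycle. This cycle is contained in $Q(Y)$, so it has no other edge over $e$. This proves the first assertion, and shows that $Y\smallsetminus e$ is connected with $b_1(Y\smallsetminus e)=b_1(Y)-1$.

The graph $(Y\smallsetminus e)\times\Gamma$ is obtained from $Y\times\Gamma$ by deleting all the edges over $e$. Apart from $\tilde e$, these lie outside $Q(Y)$, and so lie on no embedded cycle. The first Betti number therefore drops by exactly one. No edge of a deficient component is deleted, and deleting edges from the other components creates no deficient ones. So $d(Y\smallsetminus e)=d(Y)$, and $Y\smallsetminus e$ is spanned.
\end{proof}

\begin{lemma}\label{lem: dismantle}
If $Y$ is spanned then $d(Y)=0$, and $Y$ has a dismantling whose loops are projections of embedded cycles of $Y\times\Gamma$.
\end{lemma}

\begin{proof}
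We use induction on $|Y|$. If $Q(Y)$ is empty then $d(Y)=0$ and $b_1(Y\times\Gamma)=0$, so $Y$ is a tree. Otherwise, Lemmas~\ref{lem: hidden} and~\ref{lem: delete} provide the first edge $e$ and the first loop of a dismantling, and the inductive hypothesis applies to $Y\smallsetminus e$.
\end{proof}

\subsection{Minimal graphs and the proof of Theorem~\ref{thm: localization}}

It remains to show that the plates can be taken to be no larger than $v$.

\begin{proof}[Proof of Theorem~\ref{thm: localization}]
For (i), let $1\neq v\in K\cap N$, and take the spanned graph $Y$ given by Lemma~\ref{lem: existence}. The immersed loop in $\Gamma$ that is freely homotopic to $v$ has the same label as a loop in $Y$, so it lifts to $Y\times\Gamma$. By Lemma~\ref{lem: dismantle} the lift is an $R$-loop, and so $v\in R$.

For (ii), consider the spanned graphs that contain a loop $\gamma$ labelled by a cyclically reduced conjugate of $v$. There is one by Lemma~\ref{lem: existence}. Let $Y$ be one with the fewest edges. By Lemma~\ref{lem: dismantle}, $Q(Y)$ is a disjoint union of plates, say $c$ of them. Since $Y$ is not a tree, $c\geq1$.

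By Lemma~\ref{lem: delete} and minimality, every exposed edge lies over an edge of $\gamma$. Distinct exposed edges have distinct images, so there are at most $|v|$ of them. By Lemma~\ref{lem: hidden},
\[
|Q(Y)|\leq|v|+(\ell-1)(c-1)\,.
\]
Let $C$ be a plate. The other plates have at least $\ell(c-1)$ edges between them, so
\begin{equation}\label{eq: plate}
\ell\leq|C|\leq|v|-(c-1)\,.
\end{equation}
In particular $|v|\geq\ell$, and every embedded cycle of $Y\times\Gamma$ is an $R$-loop of length at most $|v|$. Take the dismantling given by Lemma~\ref{lem: dismantle}, and let $\delta_i$ be the projection to $\Gamma$ of the embedded cycle that projects to $\gamma_i$. These data form a certificate with relators in $R$, provided that $|Y|\leq|v|^2$.

To check this, suppose that some edge $e$ of $Y$ lies neither on $\gamma$ nor in the image of $Q(Y)$. The loops $\gamma_i$ generate $H_1(Y)$ and avoid $e$, so $e$ is separating. Let $Y'$ be the component of $Y\smallsetminus e$ that contains $\gamma$. Then $d(Y')=0$, and $H_1(Y')$ is generated by those $\gamma_i$ that lie in $Y'$, all of which lift to $Y'\times\Gamma$. So $Y'$ is spanned, contrary to minimality.

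Hence $|Y|\leq|v|+|Q(Y)|\leq(c+1)|v|$. Since $\ell\geq2$, \eqref{eq: plate} gives $c+1\leq|v|$, which completes the proof.
\end{proof}

\section{Short relations}

\subsection{Relations inside a subgroup}

To apply the localization theorem to a subgroup of rank two, we need a lower bound for the lengths of the relations that hold there. We first state the case of the Louder--Wilton dependence theorem that we use.

Let $X$ be the complex obtained from a graph $\Gamma$ by attaching one $2$-cell along an immersion $C_w\to\Gamma$. Let $D\to X$ be a van Kampen diagram that is homeomorphic to a disc, and let $P$ be the disjoint union of the boundary cycles of its $2$-cells. There are natural morphisms $P\to D^{(1)}$ and $P\to C_w$. The diagram is \emph{reduced} if, for each interior edge of $D$, the two edges of $P$ above it have different images in $C_w$. Let $\Lambda$ be the pushout of the two morphisms in the category of graphs.

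\begin{thm}[{Louder--Wilton \cite[Corollary 3.2]{lw}}]
Suppose that $w$ is not a proper power and that $D$ is reduced. Then either every edge in the image of $C_w\to\Gamma$ has at least two preimages in $\partial D$, or $\chi(D)\leq\chi(\Lambda)+1$.
\end{thm}

\begin{lemma}\label{lem: inside}
Let $K$ be a rank-two subgroup of $F$. Suppose that $w\in K$ is not a proper power in $F$, and that $2\|K\|\leq|w|$. Then every non-trivial element of $\ncl{w}_K$ has length at least $2\|K\|$.
\end{lemma}

\begin{proof}
The element $w\in K$ determines an immersion $C_w\to\Gamma_K$. It is not injective, so by Lemma~\ref{lem: cycle} its image has rank two. The image is therefore the whole of $\Gamma_K$.

Let $1\neq r\in\ncl{w}_K$. By van Kampen's lemma, the immersed loop in $\Gamma_K$ that represents $r$ bounds a reduced diagram with at least one $2$-cell. Let $D$ be one of its maximal discs, so that $|r|\geq|\partial D|$. If every edge of $\Gamma_K$ has two preimages in $\partial D$ then we are done.

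Otherwise $\chi(\Lambda)\geq0$. The map $P\to D^{(1)}$ is surjective, so $\Lambda$ is a quotient of $C_w$, and $C_w\to\Lambda$ is an isomorphism by Lemma~\ref{lem: cycle}. The two edges of $P$ above an interior edge of $D$ would have the same image in $\Lambda$, and hence in $C_w$. Since $D$ is reduced, it has no interior edges. So $D$ is a single $2$-cell, and $|\partial D|=|w|\geq2\|K\|$.
\end{proof}

\subsection{Proof of the spelling theorem}

By Remark~\ref{rem: certificates}, Theorem~\ref{thm: spelling} follows from the next, slightly more precise, statement. After conjugating $w$ and $K$ simultaneously, we may assume that $K$ is the fundamental group of $\Gamma_K$ at some vertex.

\begin{proposition}\label{prop: spelling}
Suppose that $1\neq v\in\ncl{w}$ and $|v|<|w|$, and let $K=\pi_1\Gamma_K$ be a rank-two subgroup of size $m(w)$ that contains $w$. Then $w$ is not a proper power, $2\|K\|\leq|v|$, and $K\cap\ncl{w}=\ncl{w}_K$. Moreover, $v$ has a $\Gamma_K$-certificate whose relators lie in $\ncl{w}_K$.
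\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm: localization} to each of the three rigid graphs of Lemma~\ref{lem: rigid}. The first two applications do not involve $K$, and for these we take $w$ to be cyclically reduced.

Suppose that $w=u^k$, where $k\geq2$ and $u$ is not a proper power. Take $\Gamma=C_u$, $\ell=2|u|$ and $R=\langle w\rangle$. The image of $u$ in $F/\ncl{w}$ has order $k$ \cite[Proposition II.5.17]{ls}, so $\langle u\rangle\cap\ncl{w}=R$. By Theorem~\ref{thm: localization}(ii), $v$ is a consequence of powers of $w$ of length at most $|v|$. This is impossible, since $v\neq1$ and $|v|<|w|$. So $w$ is not a proper power.

Suppose next that $|w|<2m(w)$. Note that $|w|>|v|\geq1$. Take $\Gamma=C_w$, $\ell=|w|$ and $R=\langle w\rangle=\pi_1\Gamma$. Theorem~\ref{thm: localization}(ii) gives $|v|\geq|w|$, which is again a contradiction.

Therefore $2\|K\|\leq|w|$. Take $\Gamma=\Gamma_K$, $\ell=2\|K\|$ and $R=\ncl{w}_K$. The non-trivial elements of $R$ have length at least $\ell$, by Lemma~\ref{lem: inside}. The quotient $K/R$ is a one-relator group whose relator is not a proper power, so it is locally indicable by a theorem of Brodski\u{\i} \cite{brodskii} (see also \cite{howie}). The remaining assertions now follow from the two parts of Theorem~\ref{thm: localization}.
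\end{proof}

\section{Normal roots}

\subsection{Reduction to rank two}

\begin{proof}[Proof of Theorem~\ref{thm: reduction}]
List the based core graphs $\Gamma$ of rank two with at most $|v|/2$ edges, and for each of them list the $\Gamma$-certificates for $v$. Each certificate contributes a pair $(K_i,S_i)$, where $K_i=\pi_1\Gamma$ and $S_i$ is the set of relators. By Remark~\ref{rem: certificates}, the list is finite and computable, and (i) holds.

If a conjugate $w'\in K_i$ of $w$ satisfies $S_i\subseteq\ncl{w'}_{K_i}$, then $v\in\ncl{S_i}\leq\ncl{w}$. Conversely, if $w$ is a normal root of $v$ and $|w|>|v|$, then Proposition~\ref{prop: spelling} provides such a conjugate, together with a certificate on the list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: rank two}]
Suppose that the answer to Question~\ref{qu: finiteness} is negative in rank two, and let $v\in F\smallsetminus[F,F]$. Since $v\in\ncl{S_i}$, each $S_i$ contains an element $s_i$ outside $[F,F]$, and hence outside $[K_i,K_i]$. By assumption, $s_i$ has finitely many conjugacy classes of normal roots in $K_i$. Every normal root of $v$ is either conjugate to one of these, for some $i$, or has length at most $|v|$. So the answer is negative for $F$.

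Conversely, a free factor of rank two is a retract of $F$. Its non-conjugate elements therefore remain non-conjugate in $F$, and its elements outside its commutator subgroup remain outside $[F,F]$. So an example in rank two is also an example in $F$.
\end{proof}

\subsection{Roots with $2$-free quotient}

When the quotient is $2$-free, the problem in rank two that we are left with is abelian.

\begin{lemma}\label{lem: primitive}
Let $K$ be a rank-two subgroup of $F$, and let $w$ be a primitive element of $K$. Then $[K,K]\leq\ncl{w}_K$. If $s\in\ncl{w}_K\smallsetminus[K,K]$, then $|w|\leq\|K\|\,|s|$.
\end{lemma}

\begin{proof}
The first assertion holds because $K/\ncl{w}_K\cong\ZZ$. For the second, choose a maximal tree in $\Gamma_K$. The two remaining edges determine a basis $x,y$ of $K$. Let $(p,q)$ be the image of $w$ in the abelianization of $K$. The image of $s$ is a non-zero integer multiple of $(p,q)$, so the immersed loop representing $s$ crosses these two edges at least $|p|+|q|$ times. Hence $|p|+|q|\leq|s|$.

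A primitive element with image $(p,q)$ is conjugate in $K$ to a word of length $|p|+|q|$ in $x$ and $y$ \cite{oz}. So the immersed loop representing $w$ crosses the two edges exactly $|p|+|q|$ times. Between consecutive crossings it follows an embedded path in the tree, and therefore $|w|\leq\|K\|\,(|p|+|q|)$.
\end{proof}

\begin{lemma}\label{lem: long}
In the situation of Proposition~\ref{prop: spelling}, suppose that $F/\ncl{w}$ is $2$-free. Then $w$ is primitive in $K$. If moreover $|w|>|v|^2$, then every element of $\ncl{w}_K$ of length at most $|v|$ lies in $[K,K]$.
\end{lemma}

\begin{proof}
The two-generator group $K/\ncl{w}_K$ embeds in $F/\ncl{w}$, and so is free. By a theorem of Whitehead, a non-trivial relator that defines a free group is primitive \cite[Proposition II.5.10]{ls}. The second assertion follows from Lemma~\ref{lem: primitive}, since $\|K\|\leq|v|/2$.
\end{proof}

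\begin{proof}[Proof of Theorem~\ref{thm: 2-free}]
Compute the pairs $(K_i,S_i)$ as in the proof of Theorem~\ref{thm: reduction}, and let $L_1,\dotsc,L_n$ be those $K_i$ for which $S_i\subseteq[K_i,K_i]$. For each of them, $v$ lies in the normal closure of $[K_i,K_i]$. This proves (iii), and by Lemma~\ref{lem: primitive} it also proves (i).

For (ii), let $w$ be a normal root with $2$-free quotient and $|w|>|v|^2$. After conjugating $w$, Proposition~\ref{prop: spelling} gives a pair $(K_i,S_i)$ with $w\in K_i$, $\|K_i\|=m(w)$ and $S_i\subseteq\ncl{w}_{K_i}$. By Lemma~\ref{lem: long}, $w$ is primitive in $K_i$ and $S_i\subseteq[K_i,K_i]$.
\end{proof}

\subsection{Limits of $2$-free one-relator groups}

Finally, we let $v$ vary while the subgroup $K$ stays fixed.

\begin{proof}[Proof of Corollary~\ref{cor: limits}]
If $N$ is trivial, take $x=y=1$. Otherwise, fix $1\neq v_0\in N$. The $w_i$ are pairwise non-conjugate, so $|w_i|\to\infty$. For large $i$ we have $v_0\in\ncl{w_i}$ and $|v_0|<|w_i|$, so $m(w_i)\leq|v_0|/2$ by Theorem~\ref{thm: spelling}.

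There are finitely many core graphs of this size. After passing to a subsequence and conjugating the $w_i$, we may therefore assume that a single rank-two subgroup $K=\langle x,y\rangle$ contains every $w_i$ and has size $m(w_i)$. By Lemma~\ref{lem: long} each $w_i$ is primitive in $K$, so $[x,y]\in\ncl{w_i}$ for all $i$, and $[x,y]\in N$.

Now let $v$ be any non-trivial element of $N$, and choose $i$ with $v\in\ncl{w_i}$ and $|w_i|>|v|^2$. By Theorem~\ref{thm: spelling}(ii) and Lemma~\ref{lem: long}, $v$ is a product of conjugates of elements of $[K,K]=\ncl{[x,y]}_K$. Hence $N=\ncl{[x,y]}$.
\end{proof}

\end{document}
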